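# Equivalence of simulation methods for charged systems of slab geometry: a proof with error bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazars, Caillol, Weis and Levesque found by Monte Carlo simulation that four treatments of the Coulomb interaction agree for charged hard spheres between two like-charged walls. We prove that the four methods have the same thermodynamic limit, at every coupling and every density below close packing. Up to logarithms, the error in the free energy per ion is at most of order $N^{-1/2}$ for the two-dimensional Ewald sum and $N^{-1/4}$ for the two curved geometries. For the three-dimensional Ewald sum, a box height much larger than $(\ln N)^2$ suffices. A shifted-force potential, which violates Poisson's equation, gives the same limit when its cutoff diverges, however slowly. Energies and density profiles also converge, except possibly at first-order transitions.

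*Keywords:* Coulomb interaction, slab geometry, Ewald sums, thermodynamic limit

## I. Introduction

A simulation of confined ions must replace the infinite slab by a finite system. One can repeat a cell in two directions and use the two-dimensional Ewald sum (EW2D) [1], or its rearrangement by Hautman and Klein (HK) [2]. One can add empty space and repeat the cell in three directions (EW3D) [3]. One can also close the slab on itself, on a hypersphere (HSG) [4] or between concentric spheres (CS).

Mazars, Caillol, Weis and Levesque [5] compared the last four methods for counterions between charged walls. Energies and density profiles approached common values at the state points simulated. They attributed this to the use of potentials that solve Poisson's equation, and they left the free energy for later work.

Later error analyses compare the methods one configuration at a time. For EW3D the estimates decay exponentially in the ratio of the empty gap to the lateral box length [6–8], and so call for a gap that grows in proportion to that length. Real-space truncations [9] have also been analysed configuration by configuration [10]. Such estimates cannot compare a torus with a sphere, whose configuration spaces differ.

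On the rigorous side, thermodynamic limits are known for bulk Coulomb systems [11]. For point particles in a uniform background, the equivalence of several boundary conditions is known [12,13]. So are quantitative free energy estimates [14,15], which in [15] include the $1/r$ interaction in a plane. To our knowledge, these results cover neither hard spheres in a slab of finite width nor the curved simulation geometries.

This paper proves the equivalence observed in [5] and bounds the errors. We cut an equilibrium state of one geometry into triangles and reassemble independent copies in another. The main ingredients are Onsager's smearing of charges [16], the averaging over simplices of Graf and Schenker [17], and its application to the fluctuating part of the energy by Lewin, Lieb and Seiringer [18]. Two further arguments are needed. One corrects the number of hard spheres at any density below close packing. The other keeps a positive term that is usually discarded, and uses it to control long-wavelength fluctuations.

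Section II brings the energies of all methods to a common form. The error bounds are stated and proved in Sect. III, and their scope is discussed in Sect. IV.

## II. Energy expressions

### A. Common form

The ion diameter is the unit of length. Walls of charge density $\sigma$ lie at $z=\pm h/2$, with $h>1$. The centres of the $N$ ions of charge $q$ lie in $I=[-(h-1)/2,(h-1)/2]$. Put $\Gamma=\beta q^2$ and $n=-2\sigma/q$. We assume only that $0<n<n_c$, where $n_c$ is the close-packing number of spheres per unit area of the flat slab.

A bounded external potential $V(z)$, in units of $kT$, may be present. Positive constants $c,C$ depend only on $h$, $n$, $\Gamma$ and $\sup|V|$, locally uniformly in the last two.

The surface $z=0$ is denoted by $\Sigma$ and has area $A$. It is a square torus of side $L$ or a sphere of radius $L$, with $L$ large. Neutrality gives $|N-nA|\le C$. For points $x=(s,z)$ and $x'=(s',z')$, let $\xi$ be the minimum-image or chord distance between $s$ and $s'$. Put $\zeta=z-z'$ and $r^2=\xi^2+\zeta^2$.

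The volume element is $(1+O(1/L))\,ds\,dz$. We replace it by $ds\,dz$, which changes the logarithm of the partition function by $O(L)$. The distance formulas given below show that

$$\zeta^2+(1-C/L)\xi^2\ge1\ \Rightarrow\ \text{no overlap}\ \Rightarrow\ \zeta^2+(1+C/L)\xi^2\ge1 .\tag{1}$$

On the torus the condition is exactly $r\ge1$. At most $C$ centres project into any unit disc of $\Sigma$, and we use this repeatedly to bound sums over ions by integrals.

The energy is $U=\frac12\iint G\,d\nu\,d\nu$, where $\nu$ is the charge of ions and walls and $G$ is the Green function of the method. The divergent $1/r$ self-interaction of each ion is omitted.

**Splitting.** Write

$$\frac1r=K_\lambda(r)+\Phi_\lambda(r),\qquad K_\lambda=\frac{a_\lambda}{r},\qquad a_\lambda(r)=(1-r/\lambda)_+^2 .$$

The function $\Phi_\lambda$ is the interaction of two unit charges spread over spheres of diameter $\lambda$. It is therefore positive definite in $\mathbb R^3$, and $\Phi_\lambda(0)=2/\lambda$.

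The three-dimensional transform of $\Phi_1$ at wave number $y$ is $8\pi(1-\cos y)/y^4$. Integration over the normal wave number gives the planar transform

$$\hat\Phi_\lambda(k)=\lambda\hat\Phi_1(\lambda k),\qquad \hat\Phi_1(k)=8\int_k^\infty\frac{(1-\cos y)\,dy}{y^3\sqrt{y^2-k^2}} .$$

We need three of its properties.

(a) $c\le k(1+\lambda k)^2\hat\Phi_\lambda(k)\le C$. The upper bound follows from $1-\cos y\le\min(y^2/2,2)$, and the lower bound from $\sqrt{y^2-k^2}\le y$.

(b) $\hat\Phi_\lambda\ge\hat\Phi_\ell$ if $\lambda\le c\ell$. Indeed, $\hat K_1=2\pi/k-\hat\Phi_1$ is continuous and positive, equals $2\pi/3$ at the origin, and behaves as $2\pi/k$ at infinity. When $\lambda k$ and $\lambda/\ell$ are small, this gives $\hat K_\ell\ge c\min(\ell,1/k)\ge2\pi\lambda/3\ge\hat K_\lambda$. When $\lambda k$ is bounded below, the claim follows from (a).

(c) If $\lambda^j|\psi^{(j)}|\le1$ on $[0,\lambda]$ for $j\le3$, then $|\widehat{a_\lambda\psi}|\le C\lambda\hat\Phi_\lambda$. To see this, take $\lambda=1$. The three-dimensional transform is $(4\pi/y)\int_0^1p(r)\sin yr\,dr$, with $p=r(1-r)^2\psi$. Since $p(0)=p(1)=p'(1)=0$, three integrations by parts bound it by $C(1+y)^{-4}$. The planar transform is then $O((1+k)^{-3})$, and (a) applies.

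**Reduced energy.** Let $g_0$ be the restriction to $\Sigma$ of the EW2D, HSG or CS Green function, shifted to have mean zero. For $1\le\lambda\le L/2$ put

$$g_\lambda=g_0-K_\lambda(\xi)+\frac{2\pi\lambda}{3A},\qquad g=g_1=\Phi_1(\xi)+m .$$

Each $g_\lambda$ has mean zero, and we check below that it is positive semidefinite. The explicit formulas also give

$$|m|\le C/L,\qquad |\partial^jg|\le C(1+\xi)^{-1-j}\tag{2}$$

for $j=0,1$, and for $j=2$ when $\xi\ge2$. On the torus, $\partial^jm=O(L^{-1-j})$ for $\xi\le L/2$. On the spheres, $m$ is a constant plus $O(\xi/L^2)$.

Put $\mu=\sum_i\delta_{s_i}$ and $v(x,x')=1/r-\Phi_1(\xi)$. For non-overlapping ions, $|v|\le C(1+\xi)^{-3}$. The reduced energy is

$$H=\frac\Gamma2\langle\mu,g\mu\rangle+\frac\Gamma2\sum_{i\ne j}v(x_i,x_j)+\sum_iV(z_i).\tag{3}$$

It is defined for any number of ions and satisfies $H\ge-CA$.

In each of the three geometries we shall find

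$$G=w(z)w(z')(g+\kappa)+v+O\!\left(\frac1{Lr(1+r)^2}+\frac1{L^2r}\right),\tag{4}$$

with a constant $\kappa=O(1/L)$ and $w=1+O(1/L)$. Inserting (4) into $U$ has the following effects.

- The remainder contributes $O(L)$, as do the finite self-energies of the ions.
- The uniform walls drop out of the term containing $g$.
- By neutrality $\int w\,d\nu=O(L)$, so the term containing $\kappa$ is $O(L)$.
- The diagonal of $w w'(g+\kappa)$, which must be subtracted, contributes $\Gamma N+O(L)$ to $\beta U$.
- The wall terms containing $v$ follow from $\int_\Sigma v\,ds'=2\pi/3-2\pi|\zeta|+O(1/L)$.

The result is

$$\beta U+\sum_iV(z_i)=H_w+Af_0+O(L),\qquad f_0=\Gamma n\left[\pi n\left(\tfrac h2-\tfrac13\right)-1\right],\tag{5}$$

where $H_w$ is (3) with $\mu$ replaced by $\mu_w=\sum_iw(z_i)\delta_{s_i}$.

### B. EW2D and the Hautman–Klein method

We take all Ewald sums to be converged, so that HK and EW2D coincide. A residual error $O(L^{-3})$ in the pair potential would be absorbed in (4). Here

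$$G_{2D}=\frac1A\sum_{\mathbf k\ne0}\frac{2\pi}k\,e^{i\mathbf k\cdot(s-s')-k|\zeta|}-\frac{2\pi|\zeta|}A .$$

The Fourier coefficients of $g_\lambda$ are $\hat\Phi_\lambda(k)>0$ for $\mathbf k\neq 0$. By Poisson summation, $G_{2D}-g_0$ is the sum of $1/r-1/\xi$ over lateral images. Images other than the nearest contribute $O(L^{-3})$. This proves (4) with $w=1$.

### C. Hyperspherical geometry

At angular separation $\theta$, one has $G=(\pi-\theta)\cot\theta/(\pi L)$ up to a constant [4]. Other conventions for the self-energy, such as that of [5], change $U$ by $O(L)$. The four-dimensional chord $r_4$ satisfies

$$r_4^2=4L^2\sin^2\frac\zeta{2L}+\xi^2\cos\frac zL\cos\frac{z'}L=r^2\left(1+O(L^{-2})\right).$$

The difference $G-1/r_4$ is a function of $r_4$ with Lipschitz constant $O(L^{-2})$. Since $|r-\xi|\le C/(1+\xi)$, Eq. (4) follows with $w=1$.

The kernel $1/r_4$ is the Green function of the conformal Laplacian. On harmonics of degree $l\ge1$, the eigenvalue of $G-1/r_4$ is therefore

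$$4\pi L^2\left[\frac1{l(l+2)}-\frac1{l(l+2)+3/4}\right]>0 .$$

On $\Sigma$ we have $g_\lambda=\Phi_\lambda+(G-1/r_4)+\text{const}$, so $g_\lambda$ is positive semidefinite.

### D. Concentric spheres

Put $w=(1+z/L)^{-1/2}$. The squared Euclidean distance is $\zeta^2+\xi^2/(ww')^2$, and hence

$$G=ww'\left[\xi^2+(ww'\zeta)^2\right]^{-1/2}.$$

Here $g_\lambda=\Phi_\lambda+\text{const}$, which gives both positivity and (4).

The weights have a small effect. By (2), $\langle\mu_w-\mu,g(\mu_w-\mu)\rangle\le CL$. The Cauchy–Schwarz inequality then yields

$$|H_w-H|\le CL^{-1/2}(H+CA).\tag{6}$$

### E. EW3D

Let the box height be $L_z\ge2h$. Up to a constant,

$$G_{3D}-G_{2D}=\frac{2\pi\zeta^2}{AL_z}+\frac1A\sum_{\mathbf k\ne0}\hat M(k)\cosh(k\zeta)\,e^{i\mathbf k\cdot(s-s')},\qquad \hat M(k)=\frac{4\pi}{k(e^{kL_z}-1)} .$$

The first term contributes $O(N/L_z)$ to the energy. It is the term removed by the dipole correction of [3], so what follows holds with or without that correction.

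In the part containing $\cosh k\zeta-1$, expand $\hat M=(4\pi/k)\sum_{j\ge1}e^{-jkL_z}$. The $j$th term is the lateral periodization of a second difference of the Coulomb potential at height $jL_z$. That difference is bounded by $C(\xi^2+j^2L_z^2)^{-3/2}$, so it contributes at most $C/(jL_z)$ per ion. When $jL_z>L$, the Fourier series gives instead the bound $CL^{-1}e^{-jL_z/L}$ per ion. Summing over $j$,

$$\beta U_{3D}=\beta U_{2D}+\frac\Gamma2\langle\mu,M\mu\rangle+O\!\left(\frac{N\ln L}{L_z}\right),\tag{7}$$

where $M\ge0$ is the kernel with Fourier coefficients $\hat M(k)$, $\mathbf k\ne0$.

### F. Shifted-force potential

As a further method (SF), let ions and walls on the torus interact through $K_\ell(r)$, with $\ell\le L/2$. This potential equals $1/r-2/\ell+r/\ell^2$ up to the cutoff $\ell$ and vanishes beyond it. It is the undamped shifted-force potential of [9].

From Sect. II B,

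$$G_{2D}-K_\ell(r)=g_\ell+\text{const}+\left[\Phi_\ell(r)-\Phi_\ell(\xi)\right]+O(L^{-3}).$$

The bracket is $O((\ell+\xi)^{-2}(1+\xi)^{-1})$, and the diagonal terms are $O(1/\ell)$. Therefore

$$\beta U_{SF}=\beta U_{2D}-\frac\Gamma2\langle\mu,g_\ell\mu\rangle+O(N/\ell).\tag{8}$$

## III. Results

### A. Statement

For a method $X$, let $Z_X$ be the canonical configuration integral, including the factor $1/N!$. Put $\varphi_X=-A^{-1}\ln Z_X$.

**Theorem.** *Let $h>1$, $\Gamma>0$ and $0<n<n_c$, and let $V$ be bounded. There is a number $\varphi$, independent of the method, such that*

$$|\varphi_X-\varphi|\le C\epsilon_X$$

*whenever $N$, $L_z$ and $\ell$ exceed a constant. The errors $\epsilon_X$ are those of Table 1.*

**Table 1.** Error bounds for the free energy.

| Method | $\epsilon_X$ |
|---|---|
| EW2D, HK | $N^{-1/2}(\ln N)^{3/2}$ |
| EW3D | $N^{-1/2}(\ln N)^{3/2}+(\ln N)^2/L_z$ |
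| HSG, CS | $N^{-1/4}\ln N$ |
| SF | $N^{-1/2}(\ln N)^{3/2}+(\ln\ell)/\ell$ |

Every state simulated in [5] is covered. Those states have $n\le4$ and $h\ge5$, and five stacked triangular layers already give $n_c>5.7$.

We first treat the three *reduced models*, defined by (3) in the EW2D, HSG and CS geometries. Let $F(N')$ be minus the logarithm of the partition function of a reduced model with $N'$ ions. For a probability law $\mathsf P$ on non-overlapping configurations, put $\mathcal F(\mathsf P)=\mathbb E H-S(\mathsf P)$. The entropy is $S=-\mathbb E\ln p$, where $p$ is the density with respect to $\sum_{N'}dx_1\cdots dx_{N'}/N'!$. It satisfies $S\le|I|A$. At fixed $N'$, the Gibbs law minimizes $\mathcal F$, with minimum $F(N')$.

### B. Adding or removing one ion

Fix $n_1\in(n,n_c)$. We show that

$$F(N'-1)\le F(N')+C\ln L,\qquad F(N'+1)\le F(N')+C\ln L,\tag{9}$$

the first for all $N'\ge1$ and the second for $N'\le n_1A$.

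*Removal.* Since $\langle\mu,g\mu\rangle\ge0$, some ion has $(g\mu)(s_i)\ge0$. Removing it raises $H$ by at most $C$. Summing over its label and integrating over its position gives $Z(N')\le CA\,Z(N'-1)$.

*Insertion.* Choose a constant $b$ so large that a flat disc of radius $b-2$ holds the projections of a packing of more than $n_1\pi(b+2)^2+1$ ions. This is possible because $n_1<n_c$. All distances in the packing can be made strictly larger than 1, by a slight lateral dilation followed by a slight generic lateral displacement. For large $L$, a fixed neighbourhood of this packing is then allowed in every geometry.

Let $\eta(\xi)\ge0$ be a smooth kernel of unit integral. Take it to vanish for $\xi\ge b+2$ and to equal its maximum for $\xi\le b+1$. Put $u=\eta\mu$, and let $s_0$ minimize the potential $\phi=g_0u$ on $\Sigma$. Since $\phi$ has mean zero, $\phi(s_0)\le0$.

The function $\phi$ is the trace on $\Sigma$ of the three-dimensional potential of the surface charge $u-N'/A$. That potential is harmonic off $\Sigma$, and it tends to zero at infinity in the unbounded geometries. By the maximum principle, $s_0$ is its global minimum. The derivatives pointing away from $\Sigma$ on its two sides are thus nonnegative, and Gauss's law gives

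$$u(s_0)\le N'/A\le n_1 .$$

Consequently, at most $n_1\pi(b+2)^2$ ions lie within lateral distance $b+1$ of $s_0$.

Fix a set of $O(A)$ points that comes within distance 1 of every point of $\Sigma$. Let $D$ be a disc of radius $b$ centred at such a point within distance 1 of $s_0$. Suppose $D$ contains $j$ ions. Replace them by $j+1$ ions in the neighbourhood of the chosen packing. By (2), for $s\in D$,

$$|(g\mu)(s)-\phi(s_0)|\le C\sum_i(1+|s-s_i|)^{-2}\le C\ln L .$$

The replacement adds one unit of charge and involves a bounded number of ions. It therefore changes $H$ by $\Gamma\phi(s_0)+O(\ln L)\le C\ln L$.

Now fix $D$, $j$ and the ions outside $D$. The old contents of $D$ range over a volume at most $C$, and the new contents over a volume at least $c$. There are $O(A)$ choices of $(D,j)$. Hence $Z(N')\le L^CZ(N'+1)$, which proves (9).

Let $\mathsf Q$ be any law with a random number $N'$ of ions. The entropy of $N'$ itself is at most $\ln(CA)$. Conditioning on $N'$ and using (9) gives

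$$F(N)\le\mathcal F(\mathsf Q)+C\ln L\,\left(1+\mathbb E|N'-N|\right).\tag{10}$$

### C. Transfer of a state between two geometries

Let $X$ and $Y$ be reduced models, at most one of them spherical. Choose a length $\Lambda$ with $C\le\Lambda\le\min(L_X,L_Y)/8$. If a sphere of radius $R$ is involved, require also $\Lambda^2\le R$.

Let $\mathsf P$ be a law for $N_X$ ions on $X$ that has finite entropy and is invariant under the translations or rotations of $\Sigma_X$. Define its long-wavelength energy by

$$e(\lambda)=\frac\Gamma{2A_X}\,\mathbb E\langle\mu,g_\lambda\mu\rangle\ge0 .$$

We prove that

$$\frac{F_Y(N_Y)}{A_Y}\le\frac{\mathcal F_X(\mathsf P)}{A_X}-\bar e+C\left[\frac{\ln L_Y}\Lambda+\frac{\Omega+\sqrt\Omega\,\ln L_Y}{L_Y}\right].\tag{11}$$

Here $\bar e$ is an average of $e(\lambda)$ over $\lambda\in[c\Lambda,\Lambda]$. One may always take $\Omega=\Lambda^2$. If $X$ is a torus, one may instead take $\Omega=\Lambda e(\Lambda)$.

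**1. The trial state.** Divide $\Sigma_Y$ into geodesic triangles $\Delta$ with sides between $c\Lambda$ and $\Lambda/2$ and angles bounded below. On the torus, cut a square grid along diagonals. On the sphere, project a subdivided octahedron radially.

We use equal-area charts, which are isometries on the torus and Lambert projections on the sphere. In the latter case they change distances by a relative amount $O(\Lambda^2/R^2)$ and bend the sides by $O(\Lambda^3/R^2)=O(1)$. In its chart, each $\Delta$ therefore contains a straight triangle $T$ of area exactly $(1-C_0/\Lambda)|\Delta|$, whose boundary stays between distances 2 and $C$ from that of $\Delta$. The constant $C_0$ is the same for all triangles.

Put $\varepsilon=C_1/R$ if a sphere is involved, and $\varepsilon=0$ otherwise. Let $B\subset\Sigma_X$ be a copy of $T/(1+\varepsilon)$, placed by an equal-area chart. On a torus, give $B$ a uniformly random orientation. Draw a configuration from $\mathsf P$ and map the ions above $B$ into $T$, keeping their heights.

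For large $C_1$, this map multiplies lateral distances by a factor between $1+\varepsilon/2$ and $1+2\varepsilon$. By (1), it creates no overlap. Do this independently for each triangle, and call the resulting law $\mathsf Q$. The mean projected density is the same constant on every $T$, and

$$\gamma:=\frac1{A_Y}\sum|B|=1-O(1/\Lambda),\qquad \gamma\le1 .$$

**2. Entropy.** The relative entropy of the restriction $\mathsf P_B$ with respect to the unit Poisson process is $\mathcal D(B)=|B||I|-S(\mathsf P_B)$. If sets $B_1,\dots,B_J$ cover no point more than $j$ times, Shearer's inequality [19] gives

$$\sum_i\mathcal D(B_i)\le j\,\mathcal D(\Sigma_X).$$

In this form it follows from the chain rule on the partition generated by the $B_i$. Each conditional relative entropy is nonnegative and increases under further conditioning.

Take the $B_i$ to be independent random translates or rotations of $B$. Covering $\Sigma_X$ by finitely many small discs and applying the law of large numbers shows that the maximal multiplicity satisfies $j/J\to|B|/A_X$. By invariance, $S(\mathsf P_B)\ge|B|\,S(\mathsf P)/A_X$. Mixing orientations and dilating can only increase the entropy. Thus

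$$S(\mathsf Q)\ge\gamma A_Y\,S(\mathsf P)/A_X .\tag{12}$$

**3. Short-range energy.** By invariance, the mean of a pair sum over $B$ is $|B|/A_X$ times the mean of the full sum weighted by $\chi(\xi)$. Here $\chi(\xi)$ is the probability that a uniform point of $B$ remains in $B$ after a displacement of length $\xi$ in a uniform direction.

A flat triangle meets its translate by $\xi$ in direction $\alpha$ in a similar triangle. Barycentric coordinates show that the similarity ratio is $(1-\xi/\lambda_\alpha)_+$, where $\lambda_\alpha\in[c\Lambda,\Lambda]$ is the longest chord in that direction. On the sphere, the chart shifts the displaced point by $O(\Lambda^3/R^2)$, which changes the probability by $O(\Lambda^2/R^2)$. In all cases,

$$\chi(\xi)=\langle a_{\lambda_\alpha}(\xi)\rangle_\alpha+O(\varepsilon)\mathbf 1_{\xi\le\Lambda}.\tag{13}$$

The last term of (13), and the change of distances under the map, alter the kernels $v$ and $\Phi_1$ by $O(\varepsilon/(1+\xi))$ for $\xi\le\Lambda$. This costs $O(\varepsilon\Lambda)=O(1/\Lambda)$ per ion.

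Since $1-a_\lambda\le C\min(1,\xi/\Lambda)$, omitting the weight from the sum over $v$ costs $O(\ln\Lambda/\Lambda)$ per ion. An ion at distance $t$ from the boundary of its triangle has $v$-interaction at most $C/(1+t)$ with all other triangles. This again gives $O(\ln\Lambda/\Lambda)$ per unit area.

Hence the mean of the last two terms of (3) under $\mathsf Q$ is $\gamma A_Y/A_X$ times their mean under $\mathsf P$, up to $O(A_Y\ln\Lambda/\Lambda)$.

**4. Long-range energy.** Let $u=\mathbb E_{\mathsf Q}\mu$, and let $\delta\mu_T$ be the centred density in $T$. Write $\mathcal C_T(\psi)=\mathbb E\langle\delta\mu_T,\psi\,\delta\mu_T\rangle$. By independence,

$$\mathbb E_{\mathsf Q}\langle\mu,g\mu\rangle=\langle u,gu\rangle+\sum_T\left[\mathcal C_T(\Phi_1)+\mathcal C_T(m)\right].\tag{14}$$

In the first term we may subtract the spatial mean of $u$. What remains is a sum of functions $u_\Delta$, each supported on one triangle. Each has zero integral, because all triangles are covered in the same proportion. Each is $O(1/\Lambda)$ on $T$ and $O(1)$ on the boundary strip, so $\int|u_\Delta|\le C\Lambda$.

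By (2), triangles less than $\Lambda$ apart interact by $O(\Lambda\ln\Lambda)$. Triangles at a larger distance $t$ interact by $O(\Lambda^4/t^3)$, since both integrals vanish. Summation gives

$$\langle u,gu\rangle\le CA_Y\ln\Lambda/\Lambda .$$

For $\mathcal C_T(\Phi_1)$ we apply (13) to the centred density on $X$, together with the identity

$$a_\lambda\Phi_1=g-g_\lambda+(1-a_\lambda)K_1+\text{const}.$$

The third term on the right is at most $2/\lambda$ and vanishes for $\xi>1$. The constant drops out because $N_X$ is fixed. Therefore

$$\frac\Gamma2\,\mathcal C_T(\Phi_1)=|B|\left[\frac\Gamma{2A_X}\mathbb E_{\mathsf P}\langle\mu,g\mu\rangle-\langle e(\lambda_\alpha)\rangle_\alpha+O(1/\Lambda)\right].\tag{15}$$

It remains to bound $\mathcal C_T(m)$ and the variance $\mathcal C_T(1)$ of the number of ions in $T$. We claim that

$$\mathcal C_T(1)\le C\Omega|T|,\qquad \mathcal C_T(m)\le C|T|\left(\frac\Omega{L_Y}+\frac1\Lambda\right).\tag{16}$$

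For $\Omega=\Lambda^2$, this follows from (2) and the fact that $T$ holds at most $C\Lambda^2$ ions.

Now let $X$ be a torus. Averaging over the position and orientation of $B$ turns a translation-invariant kernel $\psi$ into the radial kernel $\langle a_{\lambda_\alpha}(\xi)\psi(\xi\alpha)\rangle_\alpha$. Suppose that $\Lambda^j|\partial^j\psi|\le1$ for $j\le3$. By (a) and (c), the Fourier coefficients of the radial kernel are at most $C\Lambda\hat\Phi_\Lambda$. Hence $\mathcal C_T(\psi)\le C|T|\Lambda e(\Lambda)$.

Taking $\psi=1$ proves the first bound in (16). If $Y$ is a torus, the second follows by taking $\psi$ proportional to $L_Ym$. If $Y$ is a sphere, $m$ on $T$ is a constant of order $1/R$ plus $O(\Lambda/R^2)$. The constant is handled by the first bound. The rest contributes at most $C\Lambda^5/R^2\le C|T|/\Lambda$.

**5. The number of ions.** Steps 2–4 give

$$\frac{\mathcal F_Y(\mathsf Q)}{A_Y}\le\gamma\left[\frac{\mathcal F_X(\mathsf P)}{A_X}-\bar e\right]+C\left(\frac{\ln\Lambda}\Lambda+\frac\Omega{L_Y}\right).$$

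The left side is at least $-C$, so the square bracket is at least $-C(1+\Omega/L_Y)$. We may therefore replace $\gamma$ by 1 without changing the form of the error.

The mean number of ions under $\mathsf Q$ differs from $N_Y$ by $O(A_Y/\Lambda)$. By independence and (16), its variance is at most $C\Omega A_Y$. Equation (10) now proves (11).

### D. Thermodynamic limit of the reduced models

Let $f_L=F(\lfloor nL^2\rfloor)/L^2$ on the torus. It is bounded below, and it is finite by (9). Any other $N$ with $|N-nL^2|\le C$ changes it by $O(L^{-2}\ln L)$.

Apply (11) to the Gibbs law on this torus, with $\Lambda=L/8$, $\Omega=\Lambda^2$ and a target torus of side $L'\in[L^3,L^9]$. This gives

$$f_{L'}\le f_L+C\,\frac{\ln L}L .$$

Every $L'\ge L^3$ can be reached by a chain of such steps, and the errors along the chain sum to $O(\ln L/L)$. It follows that $f=\lim f_L$ exists and that $f\le f_L+C\ln L/L$.

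Next take any $X$ and $\mathsf P$, with a target torus of side $\Lambda^3$. Then (11) and the last inequality give

$$f+\bar e\le\frac{\mathcal F_X(\mathsf P)}{A_X}+C\,\frac{\ln\Lambda}\Lambda .\tag{17}$$

For the Gibbs law on a sphere, the choice $\Lambda=L^{1/2}$ yields $F/A\ge f-CL^{-1/2}\ln L$.

For the Gibbs law on a torus, (a) shows that $\bar e\ge c\,e(\Lambda)$. Hence

$$e(\Lambda)\le C\left(f_L-f+\frac{\ln\Lambda}\Lambda\right),\qquad C\le\Lambda\le L/8 .\tag{18}$$

To obtain the upper bounds, use this Gibbs law as the source in (11) and let $L_X\to\infty$. By (18), we may take $\Omega\le C\ln\Lambda$ in the limit. Choose $\Lambda=L_Y/8$ for a target torus and $\Lambda=L_Y^{1/2}$ for a target sphere. Combined with the lower bounds, this gives

$$|f_L-f|\le C\,\frac{(\ln L)^{3/2}}L\quad\text{(torus)},\qquad \left|\frac FA-f\right|\le C\,\frac{\ln L}{L^{1/2}}\quad\text{(spheres)}.\tag{19}$$

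By (5), the theorem holds for EW2D, HK and HSG, with $\varphi=f+f_0$.

### E. The remaining methods

We use the variational inequality $F_1\le F_2+\mathbb E_2(H_1-H_2)$ for two energies on the same configuration space.

*Concentric spheres.* In the Gibbs law of $H$, the mean energy is $F+S\le CA$. With (6), the free energy $F_w$ of $H_w$ therefore satisfies $F_w\le F+CAL^{-1/2}$. In the Gibbs law of $H_w$, (6) gives

$$\mathbb EH\le2\,\mathbb EH_w+CA\le2F_w+CA\le CA .$$

The reverse inequality $F\le F_w+CAL^{-1/2}$ follows in the same way. Equations (5) and (19) finish this case.

*EW3D.* The lower bound follows from (7), since $M\ge0$. For the upper bound, let

$$\Lambda_j=2^j\min(L_z,L/8),\qquad j\ge0,\quad\Lambda_j\le L/8 .$$

We have $\hat M(k)\le C/[k^2L_z(1+kL_z)^2]$. Together with (a), this gives for all $k\ge2\pi/L$

$$\hat M(k)\le C\sum_j\frac{\Lambda_j}{L_z}\,\hat\Phi_{\Lambda_j}(k).$$

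Indeed, the term $j=0$ suffices when $k\Lambda_0\ge1$, and otherwise there is a term with $c\le k\Lambda_j\le1$. In the Gibbs law of the reduced torus model, (18) and (19) then yield

$$\frac{\mathbb E\langle\mu,M\mu\rangle}A\le\frac C{L_z}\sum_j\left[\ln\Lambda_j+\frac{\Lambda_j}L(\ln L)^{3/2}\right]\le C\,\frac{(\ln L)^2}{L_z}.$$

The variational inequality gives the required upper bound.

*Shifted force.* The upper bound follows from (8), since $g_\ell\ge0$. For the lower bound, let $\mathsf P$ be the Gibbs law of $H-\frac\Gamma2\langle\mu,g_\ell\mu\rangle$. Its free energy per unit area is $\mathcal F(\mathsf P)/A-e(\ell)$.

Take $\Lambda=c\ell$ with $c$ small. By (b), $\bar e\ge e(\ell)$. Equation (17) therefore bounds this free energy below by $f-C\ln\ell/\ell$. This completes the proof of the theorem. ∎

### F. Energy and density profile

At fixed $q$, $\sigma$ and $V$, the function $\varphi_X$ is concave in $\beta$, with derivative $\langle U\rangle_X/A$. The limit $\varphi$ is also concave. Comparing derivatives with difference quotients gives, for small $t>0$,

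$$\left|\frac{\langle U\rangle_X}A-\varphi'(\beta)\right|\le\varphi'(\beta-t)-\varphi'(\beta+t)+\frac{C\epsilon_X}t ,\tag{20}$$

where one-sided derivatives are used if necessary.

Consequently, as $\epsilon_X\to0$, **all methods give the same limiting energy at every temperature outside a countable set**. That set consists of the points where $\varphi'$ jumps. Where $\varphi'$ is locally Lipschitz, the error is $O(\epsilon_X^{1/2})$. Integrating (20) with $t=\epsilon_X^{1/2}$ gives a bound that needs no smoothness assumption:

$$\int_{\beta_1}^{\beta_2}\left|\frac{\langle U\rangle_X}A-\varphi'(\beta)\right|d\beta\le C\epsilon_X^{1/2},\qquad 0<\beta_1<\beta_2<\infty .$$

The profile $\rho_X(z)$, counted per unit area of $\Sigma$, is treated in the same way. Let $\psi(z)$ be bounded, for example the indicator of a histogram bin, and replace $V$ by $V+\tau\psi$. Then $\varphi_X$ is concave in $\tau$, with derivative $\int\psi\rho_X\,dz$, and (20) applies with $\tau$ in place of $\beta$. The quantity $\int\psi\rho_X\,dz$ thus has a method-independent limit wherever $\varphi$ is differentiable in $\tau$. Two methods can give different limiting profiles only at a first-order transition of the infinite slab.

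## IV. Conclusion

The agreement found in [5] holds at every coupling and every density below close packing, whether the confined phase is fluid or crystalline. It extends to the free energy, and hence to the reversible work needed to change the distance between the walls. For EW2D and HK the error is at most of surface order, up to a logarithmic factor.

Two conditions usually associated with this agreement are not needed for equilibrium thermodynamics. First, the height of the EW3D box need not be comparable to its width, since $L_z=(\ln N)^3$ already gives the correct limit. Second, the potential need not solve Poisson's equation, contrary to the interpretation offered in [5]. A shifted-force cutoff that diverges arbitrarily slowly is enough. These statements do not concern the forces in a given configuration or the long-distance tails of correlations, which are sensitive to the boundary conditions [20].

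The constants have not been evaluated, so the theorem does not certify a particular system size. Nor are the exponents claimed to be optimal. The CS energies reported in [5] at $q=0.75$ suggest an error closer to $1/N$ at that state point. Proving such a rate in the fluid phase, and proving convergence of the contact density itself, remain open.

## References

[1] Parry D E 1975 *Surf. Sci.* **49** 433

[2] Hautman J and Klein M L 1992 *Mol. Phys.* **75** 379

[3] Yeh I-C and Berkowitz M L 1999 *J. Chem. Phys.* **111** 3155

[4] Caillol J-M and Levesque D 1991 *J. Chem. Phys.* **94** 597; Pellenq R J-M, Caillol J-M and Delville A 1997 *J. Phys. Chem. B* **101** 8584

[5] Mazars M, Caillol J-M, Weis J-J and Levesque D, arXiv:cond-mat/0201304

[6] Arnold A, de Joannis J and Holm C 2002 *J. Chem. Phys.* **117** 2496

[7] Pan C and Hu Z 2014, arXiv:1409.4131

[8] Gao X, Zhou Q, Gan Z and Liang J 2025, arXiv:2503.18126

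[9] Wolf D, Keblinski P, Phillpot S R and Eggebrecht J 1999 *J. Chem. Phys.* **110** 8254; Fennell C J and Gezelter J D 2006 *J. Chem. Phys.* **124** 234104

[10] Tan C W, Witt W C and Kozinsky B 2026, arXiv:2611.23510

[11] Lieb E H and Lebowitz J L 1972 *Adv. Math.* **9** 316; Lieb E H and Narnhofer H 1975 *J. Stat. Phys.* **12** 291

[12] Lewin M 2022 *J. Math. Phys.* **63** 061101

[13] Cotar C and Petrache M 2017, arXiv:1707.07664; Lewin M, Lieb E H and Seiringer R 2019 *Phys. Rev. B* **100** 035127

[14] Armstrong S and Serfaty S 2021 *Ann. Probab.* **49** 46

[15] Peilen L and Serfaty S 2025, arXiv:2511.18623

[16] Onsager L 1939 *J. Phys. Chem.* **43** 189

[17] Graf G M and Schenker D 1995 *Commun. Math. Phys.* **174** 215

[18] Lewin M, Lieb E H and Seiringer R 2018 *J. Éc. polytech. Math.* **5** 79

[19] Chung F R K, Graham R L, Frankl P and Shearer J B 1986 *J. Combin. Theory A* **43** 23

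[20] Forrester P J, Jancovici B and Téllez G 1995, arXiv:cond-mat/9509113
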